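# Global regularity of rotating stratified fluids at polynomially small Rossby number, for every Burger number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the three-dimensional viscous rotating Boussinesq system has a global strong solution as soon as the larger of the Coriolis and buoyancy frequencies exceeds a fixed power of the size of the data. This holds on $\mathbb R^3$ and on every periodic box, for arbitrary ill-prepared data, uniformly in the ratio of the two frequencies. In particular, it settles the large-data problem on $\mathbb R^3$ when the frequencies are equal and there is no dispersion. It also gives a polynomial threshold in the theorems of Babin, Mahalov and Nicolaenko, including the one for the rotating Navier–Stokes equations. Finally, we identify the limit dynamics in the non-dispersive regime, with or without viscosity.

## 1. Introduction

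We consider, for $U=(v,\theta)\in\mathbb R^3\times\mathbb R$,
$$
\partial_tU+v\cdot\nabla U-LU+\mathcal AU=-(\nabla\Phi,0)+f,\qquad \operatorname{div}v=0,\qquad U(0)=U_0, \tag{1}
$$
where
$$
LU=(\nu\Delta v,\kappa\Delta\theta),\qquad \mathcal AU=(-\Omega v_2,\ \Omega v_1,\ N\theta,\ -Nv_3),\qquad \Omega,N\ge0 .
$$
The domain is $\mathbb R^3$ or a box $\prod_{i=1}^3\mathbb R/\ell_i\mathbb Z$. On a box, $U$ and $f$ have mean zero. Initial velocities are always divergence free. We write $\|\cdot\|$ for the $L^2$ norm and set
$$
\Lambda=\max(\Omega,N),\qquad \mu=\min(\nu,\kappa).
$$
In the notation of [6, 10], $\Omega=1/\varepsilon$ and $N=1/(\varepsilon F)$.

### Previous results

**Whole space, $\Omega=N$.** Here the linear waves do not disperse. Chemin [10] proved global existence for well-prepared data when $\nu$ is close to $\kappa$, and Charve [6] removed the condition on the viscosities. Put $\mathrm{Re}^2=\|U_0\|\|\nabla U_0\|/\mu^2$. The theorem of [6] requires both $1/\Lambda$ and the wave part of $U_0$ to be exponentially small in $\mathrm{Re}^2$.

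Without viscosity, long-time existence is known when the wave part is small [14, 17]. Jo, Kim and Lee [17] showed that the quasi-geostrophic approximation fails for general data when $N-\Omega\to0$.

**Whole space, fixed ratio $\Omega/N\ne1$.** Strichartz estimates give global solutions for large $\Lambda$. See [11] for $N=0$, [9] for $\Omega=0$, and [7, 8] for the other ratios.

Scale-invariant conditions of the form $\|U_0\|_{\dot H^s}\le c\Lambda^{(s-1/2)/2}$ were obtained by Iwabuchi and Takada [16] for the rotating Navier–Stokes equations. Iwabuchi, Mahalov and Takada [15] obtained such a condition on the wave part for (1). They assume that $\nu=\kappa$ and that the quasi-geostrophic part is small in $\dot H^{1/2}$.

**Boxes.** Babin, Mahalov and Nicolaenko [1, 2] proved global regularity on every box under sufficiently strong rotation or stratification. For the rotating Navier–Stokes equations on cubic and rational boxes, Kishimoto and Yoneda [18] obtained a polynomial bound on the solution. Their threshold is $\Omega\ge E\exp(C(E/\nu)^C)$, where $E$ bounds the $H^1$ norm of the data.

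Cheng and Sakellaris [12] counted near resonances and constructed globally regular near-resonant approximations on arbitrary boxes. Power-law thresholds are known in certain other settings; see [19] and the discussion there. I know of none for (1), or for the rotating Navier–Stokes equations, that is valid on every box.

### New results

**Theorem 1 (whole space).** *There is an absolute constant $\sigma>0$ with the following property. Let $\nu,\kappa>0$ and $f=0$. There is $c_*>0$, depending only on $\nu/\kappa$, such that for all $\Omega,N\geq 0$ and all $U_0\in\dot H^{1/2}(\mathbb R^3)$ with*
$$
\int_{\mathbb R^3}|\xi|\,\min\Big(1,\frac{\mu|\xi|^2}{\Lambda}\Big)^{\sigma}|\widehat{U_0}(\xi)|^2\,d\xi\le c_*\mu^2, \tag{2}
$$
*the Fujita–Kato solution of (1) is global.*

For $\Lambda=0$ this is the Fujita–Kato small-data theorem. For large $\Lambda$ it has the following consequences, all uniform in $\Omega/N\in[0,\infty]$.

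* By dominated convergence, **every** $U_0\in\dot H^{1/2}$ generates a global solution once $\Lambda\ge\Lambda_0(U_0,\nu,\kappa)$.
* The scale-invariant condition $\|U_0\|^2_{\dot H^{1/2+\sigma}}\le c_*\mu^2(\Lambda/\mu)^\sigma$ suffices. The wave part and the quasi-geostrophic part may both be large.
* For $U_0\in H^1$ it suffices that $\Lambda\ell^2/\mu\ge C\,\mathrm{Re}^{2/\sigma}$, where $\ell=\|U_0\|/\|\nabla U_0\|$. Compared with [6], the preparation of the data disappears and the exponential becomes a power.

**Theorem 2 (every box).** *There is an absolute constant $p$ with the following property. For every box and all $\nu,\kappa>0$ there is $C$ such that, if $U_0\in H^1$ and*
$$
\Lambda\ge CM_0^p,\qquad M_0:=1+\|\nabla U_0\|^2+\sup_{t\ge0}\int_t^{t+1}\|f\|^2 ,
$$
*then the strong solution of (1) is global and $\sup_{t\ge0}\|\nabla U(t)\|^2\le CM_0^p$.*

No Diophantine condition is imposed on the box or on $\Omega/N$. The case $N=0$, $\theta=0$ is the rotating Navier–Stokes system.

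The third theorem describes the non-dispersive limit. Let $\Pi_0,\Pi_\pm$ be the projections onto the slow mode and the two wave modes for $\Omega=N$, defined in §3.1. Put $\mathcal RU=(-v_2,v_1,0,0)$. For four-component fields, $V\cdot\nabla$ means $\sum_{j\le3}V_j\partial_j$.

**Theorem 3.** *Let $\nu,\kappa\ge0$, $f=0$, $U_0\in H^8(\mathbb R^3)$ and $T,d>0$. The system*
$$
\begin{aligned}
\partial_tG&=\Pi_0(LG-G\cdot\nabla G), & G(0)&=\Pi_0U_0,\\
\partial_tW&=\Pi_+\big(LW+(N-\Omega)\mathcal RW-G\cdot\nabla W-W\cdot\nabla G\big), & W(0)&=\Pi_+U_0,
\end{aligned}\tag{3}
$$
*has a global solution in $H^8\times H^7$. There is $C=C(U_0,T,d,\nu,\kappa)$ such that, if $|N-\Omega|\le d$ and $N\ge C$, then the solution of (1) exists on $[0,T]$ and*
$$
\sup_{[0,T]}\big\|U-G-2\operatorname{Re}(e^{-iNt}W)\big\|_{H^3}\le C/N .
$$

Theorems 1 and 2 are the main results. Theorem 3 uses the classical averaging method [13, 20].

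The exponents are far from optimal: the proof gives $\sigma=1/2052$. For a fixed ratio $\Omega/N\neq1$ and a small or fixed quasi-geostrophic part, the dispersive results above allow larger waves than (2) does.

### Method

The usual proofs compare $U$ with a solution of a limit system, and Gronwall's lemma then costs an exponential. We estimate the enstrophy of $U$ directly instead.

A corrector taken from Ertel's potential vorticity controls the slow part, with no small divisors and for every ratio $\Omega/N$. Three-wave interactions are non-resonant when the ratio is near one. For other ratios they disperse on $\mathbb R^3$. On a box, we show that polynomially thin neighbourhoods of the resonant set contain a subcritical number of lattice points.

## 2. Reduction to an a priori bound

The substitution $U(t,x)=\mu\widetilde U(\mu t,x)$ allows us to assume $\mu=1$ in §§2–5. Implied constants depend only on $\nu,\kappa$ and the domain.

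Since $\mathcal A$ is constant and skew-symmetric, the standard local theory of the Navier–Stokes equations applies with constants independent of $\Omega,N$; see [3, Ch. 5] and [6, 11]. We use the following facts.

* On $\mathbb R^3$, with $f=0$ and $U_0\in\dot H^{1/2}$, there is a unique maximal solution in $C([0,T^*);\dot H^{1/2})\cap L^2_{\rm loc}([0,T^*);\dot H^{3/2})$. On compact subintervals of $(0,T^*)$ it lies in $C\dot H^1\cap L^2\dot H^2$.
* On a box, with $U_0\in H^1$ and $f\in L^2_{\rm loc}L^2$, there is a unique maximal solution in $C([0,T^*);H^1)\cap L^2_{\rm loc}([0,T^*);H^2)$.
* If $T^*<\infty$, then $\|\nabla U(t)\|$ is unbounded as $t\to T^*$. If also $f=0$, Leray's bound $\|\nabla U(t)\|^4\gtrsim(T^*-t)^{-1}$ holds.

**Proposition 4.** *There are an absolute constant $p\ge1$ and a constant $C_0\ge1$, depending only on $\nu,\kappa$ and the domain, such that the following holds. Let $U\in C(I;\dot H^1)\cap L^2(I;\dot H^2)$ solve (1) on an interval $I=[t_0,t_1]$ of length at most $1$. If $M\ge1$ and*
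$$
\|\nabla U(t_0)\|^2+\int_I\big(\|\nabla U\|^2+\|f\|^2\big)\le M,\qquad \Lambda\ge C_0M^p,
$$
*then $\sup_I\|\nabla U\|^2+\int_I\|\Delta U\|^2\le C_0M^p$. On $\mathbb R^3$ one may take $p=513$.*

This is proved in §§3–5.

**Proof of Theorem 2.** The energy identity and Poincaré's inequality give $\|U(t)\|^2\lesssim M_0$. They also give $\int_J\|\nabla U\|^2\lesssim M_0$ for every interval $J\subset[0,T^*)$ of length at most $1$.

Fix $t_1<T^*$. If $t_1\le1$, put $t_0=0$. Otherwise choose $t_0\in[t_1-1,t_1]$ with $\|\nabla U(t_0)\|^2\lesssim M_0$. Proposition 4 gives $\|\nabla U(t_1)\|^2\lesssim M_0^p$. Hence $T^*=\infty$. ∎

**Proof of Theorem 1.** Take $\sigma=1/(4p)$ and suppose $T^*<\infty$. Condition (2) is invariant under the scaling $U\mapsto\lambda U(\lambda^2t,\lambda x)$, $(\Omega,N)\mapsto\lambda^2(\Omega,N)$. We may therefore assume $T^*=1$.

Condition (2) remains true with $\Lambda_1=\max(\Lambda,1)$ in place of $\Lambda$. Following Calderón's splitting idea [5], write $U_0=U_0^\flat+U_0^\sharp$, where $U_0^\flat$ contains the frequencies $|\xi|\le\Lambda_1^{-2\sigma}$. Since $\sigma\le1/4$, the weight $|\xi|\min(1,|\xi|^2/\Lambda_1)^\sigma$ is at least $|\xi|^2$ on this ball and at least $\Lambda_1^{-4\sigma}$ outside it. Thus
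$$
\|\nabla U_0^\flat\|^2\lesssim c_*,\qquad \|U_0^\sharp\|^2\lesssim c_*\Lambda_1^{1/p}.
$$

Let $U^\flat$ solve the linearized equation with datum $U_0^\flat$. Its spectrum lies in the unit ball, so
$$
\|U^\flat\|_{L^\infty}+\|\nabla U^\flat\|_{L^\infty}+\|\nabla U^\flat\|\lesssim c_*^{1/2}.
$$
We have $\|v\otimes U\|\lesssim\|U\|_{\dot H^{1/2}}\|\nabla U\|\in L^2_{\rm loc}([0,1))$. By Duhamel's formula, $U^\sharp=U-U^\flat$ therefore lies in $CL^2\cap L^2\dot H^1$ on compact subintervals of $[0,1)$. Its energy identity gives
$$
\tfrac12\tfrac d{dt}\|U^\sharp\|^2+\|\nabla U^\sharp\|^2\le\|\nabla U^\flat\|_{L^\infty}\|U^\sharp\|^2+\|U^\flat\|_{L^\infty}\|\nabla U^\flat\|\|U^\sharp\|.
$$
For $c_*\le1$ it follows that
$$
D:=\int_0^1\|\nabla U\|^2\lesssim c_*\Lambda_1^{1/p}.
$$

Leray's bound gives $D\gtrsim1$. Hence $M:=1+2D\lesssim c_*\Lambda_1^{1/p}$. If $c_*$ is small enough, then $\Lambda_1\ge2C_0M^p$, and in particular $\Lambda_1=\Lambda$.

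Choose $t_0\in(0,1)$ with $\|\nabla U(t_0)\|^2\le D$. Proposition 4 bounds $\|\nabla U\|$ on $[t_0,1)$, which contradicts $T^*=1$. ∎

## 3. Estimates valid for every ratio

Fourier integrals are to be read as sums on a box. A subscript $h$ denotes the first two components.

### 3.1. Algebra

Put $a=\Omega/\Lambda$ and $b=N/\Lambda$, so that $\max(a,b)=1$. Define
$$
e(\xi)=(-b\xi_2,\,b\xi_1,\,0,\,-a\xi_3),\qquad \omega(\xi)=\frac{|e(\xi)|}{|\xi|}=\Big(b^2+(a^2-b^2)\frac{\xi_3^2}{|\xi|^2}\Big)^{1/2}.
$$
Then $\min(a,b)\le\omega\le1$.

Let $\mathbb P$ be the Leray projection, acting on the first three components. On the space $\{V\in\mathbb C^4:\sum_{j\le3}\xi_jV_j=0\}$, the symbol of $\mathbb P\mathcal A$ is skew-Hermitian. Its eigenvalues are $is\Lambda\omega(\xi)$ with $s\in\{0,\pm1\}$, and it annihilates $e(\xi)$.

Let $\Pi_s$ be the orthogonal eigenprojections, extended by zero on gradients. Where $\omega(\xi)=0$, put $\Pi_0=\mathbb P$ and $\Pi_\pm=0$.

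The linear potential vorticity is
$$
q[V]=b(\partial_1V_2-\partial_2V_1)-a\partial_3V_4 .
$$
It vanishes on gradients, and $q[\mathcal AV]=0$ for divergence-free $V$. Moreover
$$
\widehat{q[V]}=ie\cdot\widehat V,\qquad |\widehat{q[V]}|=|\xi|\,\omega\,|\Pi_0\widehat V| . \tag{4}
$$

Let $V=(u,\vartheta)$ be divergence free, and let $\zeta=\operatorname{curl}u$. From $\operatorname{curl}(u\cdot\nabla u)=u\cdot\nabla\zeta-\zeta\cdot\nabla u$ we get
$$
q[V\cdot\nabla V]=u\cdot\nabla q[V]-r[V],\qquad r[V]:=b\,\zeta\cdot\nabla u_3+a\,\partial_3u\cdot\nabla\vartheta. \tag{5}
$$
Along the linear flow $\partial_tV=-\mathbb P\mathcal AV$, we have $\partial_t\zeta=\Omega\partial_3u-N\nabla\vartheta\times(0,0,1)$ and $\partial_t\vartheta=Nu_3$. Along this flow, therefore,
$$
\partial_tq[V]=0,\qquad \partial_t(\zeta\cdot\nabla\vartheta)=\Lambda\,r[V]. \tag{6}
$$
Identities (5) and (6) are the quadratic part of Ertel's conservation law.

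### 3.2. The bootstrap

Write $Y=\|\nabla U\|$ and $Z=\|\Delta U\|$. Let $C_1$ be a large constant, fixed last. **Implied constants do not depend on $C_1$.**

In each case below we choose a number $K$ with $C_1M\le K\le C(C_1)M^{O(1)}$, and we require $\Lambda\ge K^{O(1)}$. All exponents are absolute, and the requirement always includes $\Lambda\ge K^{11}$.

By continuity in $t_1$, it suffices to assume
$$
\sup_IY^2+\int_IZ^2\le K \tag{7}
$$
and to improve $K$ to $K/2$. All time integrals below are over $[t_0,t]$, with $t\in I$ arbitrary.

Put $R=K^3$. Split $U=U^<+U^>$ into the frequencies $|\xi|\le R$ and $|\xi|>R$.

Write the equation as $\partial_tU+\mathbb P\mathcal AU=H$, where $H=LU-\mathbb P(U\cdot\nabla U)+\mathbb Pf$. Since $\|U\cdot\nabla U\|\lesssim Y^{3/2}Z^{1/2}$, we have
$$
\int\|H\|\,dt\lesssim K,\qquad \int\|\nabla H^<\|\,dt\lesssim K^4. \tag{8}
$$

Call a field $V$ *dominated* if $|\widehat V|\le|\widehat U|$. Such a field satisfies $\|\nabla V\|_{L^4}\lesssim Y^{1/4}Z^{3/4}$. Using $\int Y^2\le M$, we obtain for dominated $V,V'$ and any $g$
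$$
\iint|g||\nabla V||\nabla V'|\,dx\,dt\lesssim M^{1/4}K^{3/4}\sup_I\|g\|. \tag{9}
$$

**Lemma 5.** *If $V,V',V''$ are dominated and one of them has spectrum in $\{|\xi|>R\}$, then*
$$
\iint|\nabla V||\nabla V'||\nabla V''|\,dx\,dt+\int|\langle V\cdot\nabla V',\Delta V''\rangle|\,dt\lesssim1 .
$$
*Moreover $\int\|\Delta U^>\|^2dt\lesssim M$.*

*Proof.* Dominated fields satisfy $\|V\|_{L^6}\lesssim Y$ and $\|\nabla V\|_{L^6}\lesssim Z$. Those with spectrum in $\{|\xi|>R\}$ also satisfy $\|V\|_{L^3}\lesssim R^{-1/2}Y$ and $\|\nabla V\|_{L^3}\lesssim R^{-1/2}Z$.

Apply Hölder's inequality with the high-frequency factor in $L^3$. If that factor is $V''$ in the second integral, first integrate by parts once. Both spatial integrals are then $O(R^{-1/2}YZ^2)$. Their time integrals are $O(R^{-1/2}K^{3/2})=O(1)$.

For the last assertion, test (1) with $-\Delta U^>$, as in [6, §3]. Use the first assertion for the nonlinear term and Young's inequality for the force. ∎

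Define
$$
\mathcal T(V,V',V'')=\sum_{j,k\le3}\int\partial_kV_j\,\partial_jV'\cdot\partial_kV''\,dx,\qquad \mathcal T(V)=\mathcal T(V,V,V).
$$
Testing (1) with $-\Delta U$ gives $\frac12(Y^2)'+Z^2\le-\mathcal T(U)+\|f\|Z$. By Lemma 5,
$$
\sup_IY^2+\int_IZ^2\lesssim M+\mathcal P,\qquad \mathcal P:=\sup_{t\in I}\Big|\int_{t_0}^t\mathcal T(U^<)\Big| .
$$
Since $M\le K/C_1$, the bootstrap closes for large $C_1$ once we prove
$$
\mathcal P\lesssim C_1^{-1/12}K. \tag{10}
$$

### 3.3. The potential vorticity

The next bound involves $M$ but not $K$.

**Lemma 6.** *If $\Lambda\ge K^{11}$, then $q=q[U]$ satisfies $\sup_I\|q\|^2\lesssim M$.*

*Proof.* By (5),
$$
\tfrac12\tfrac d{dt}\|q\|^2=\int q\,r[U]\,dx+\langle q[LU],q\rangle+\langle q[f],q\rangle .
$$

*The cubic term.* By Lemma 5, replacing $U$ by $U^<$ changes its time integral by $O(1)$. Set
$$
J=\int q[U^<]\,\operatorname{curl}v^<\cdot\nabla\theta^<\,dx .
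$$
For fields with spectrum in $\{|\xi|\le R\}$, Bernstein's inequality bounds the trilinear form defining $J$ by $CR^{3/2}$ times the product of the three $\dot H^1$ norms. Thus $|J|\lesssim R^{3/2}K^{3/2}$. By (6),
$$
J'=\Lambda\int q[U^<]\,r[U^<]\,dx+O\big(R^{3/2}K\|\nabla H^<\|\big).
$$
By (8), the time integral of the cubic term is $O(1+\Lambda^{-1}K^{19/2})=O(1)$.

*Diffusion and force.* Let $\widehat L$ be the symbol of $L$, and put $h_s=(\widehat L\Pi_s\widehat U,\Pi_0\widehat U)_{\mathbb C^4}$. By (4),
$$
\langle q[LU],q\rangle=\sum_s\operatorname{Re}\int|\xi|^2\omega^2h_s\,d\xi .
$$
The term $s=0$ is at most $-\|\nabla q\|^2$. Since $|\langle q[f],q\rangle|\le\|f\|\|\nabla q\|$, this term and the force together contribute at most $\int\|f\|^2\le M$.

Now let $s=\pm1$. The frequencies $|\xi|>R$ contribute $O(\int\|\Delta U^>\|^2)=O(M)$. For $|\xi|\le R$ we use
$$
|\partial_th_s+is\Lambda\omega h_s|\lesssim|\xi|^2|\widehat H||\widehat U| .
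$$
Multiply by $|\xi|^2\omega/\Lambda$ and integrate. No division by $\omega$ is needed, and we get
$$
\Big|\iint_{|\xi|\le R}|\xi|^2\omega^2h_s\,d\xi\,dt\Big|\lesssim\Lambda^{-1}R^2\big(K+K^{1/2}K^4\big)\lesssim1 .
$$
Finally, $\|q(t_0)\|^2\le M$. ∎

### 3.4. Non-resonant triads

We decompose $U^<$ using a *reference pair* $(a',b')$. It equals $(a,b)$ except in §§5.4 and 5.5, where it is $(0,1)$ or $(1,0)$.

From here to the end of §5, $\omega$ and $\Pi_s$ are computed from the reference pair, while $q$ is still computed from $(a,b)$. Put
$$
G=\Pi_0U^<,\qquad W=U^<-G,\qquad \eta=\Lambda^{-1}+|a-a'|+|b-b'| .
$$
Let $\mathcal A'$ be the matrix $\mathcal A$ with frequencies $(\Lambda a',\Lambda b')$. By (7) and (8),
$$
\partial_tU^<+\mathbb P\mathcal A'U^<=H',\qquad \int\|\nabla H'\|\,dt\lesssim\eta\Lambda K^4. \tag{11}
$$

A *triad* consists of frequencies $\xi^1+\xi^2+\xi^3=0$ with $0<|\xi^i|\le R$, together with indices $s_i\in\{0,\pm1\}$. Members with $s_i\ne0$ are called *waves*. They occur only where $\omega(\xi^i)\neq0$. The *phase* of the triad is
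$$
\phi=\sum_is_i\,\omega(\xi^i).
$$

In Fourier variables, $\mathcal T(U^<)$ is an integral over triads. The integrand is a time-independent trilinear form in the vectors $\Pi_{s_i}\widehat U(\xi^i)$, of norm $O(|\xi^1||\xi^2||\xi^3|)$.

**Lemma 7.** *For any integrand of this kind, a fixed set of triads on which $|\phi|\ge\delta$ contributes $O(\delta^{-1}\eta K^{10})$ after integration in time.*

*Proof.* Let $\mathfrak t$ denote the integrand. By (11), $\partial_t\mathfrak t+i\Lambda\phi\,\mathfrak t$ is a sum of three similar terms, each with one factor $U$ replaced by $H'$. Divide by $i\Lambda\phi$ and integrate.

By Cauchy–Schwarz, the integral over triads of $\prod_i|g_i(\xi^i)|$ is $O(R^{3/2}\prod_i\|g_i\|)$. The contribution is therefore at most a constant times
$$
(\delta\Lambda)^{-1}R^{3/2}\big(K^{3/2}+K\cdot\eta\Lambda K^4\big)\lesssim\delta^{-1}\eta K^{10}. \qquad ∎
$$

## 4. Comparable frequencies, and the whole space

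### 4.1. The case $\min(a,b)\ge2/3$, on either domain

Take $K=C_1M^3$ and $\Lambda\ge K^{11}$. By (4) and Lemma 6, $\|\nabla G\|\le\frac32\|q\|\lesssim M^{1/2}$. By (9), the terms of $\mathcal T(G+W)$ containing $G$ contribute
$$
O(M^{3/4}K^{3/4})=O(C_1^{-1/4}K).
$$

For three waves, $\frac23\le\omega\le1$ implies $|\phi|\ge\frac13$. So $\mathcal T(W)$ contributes $O(1)$ by Lemma 7. This proves (10), and covers in particular the non-dispersive case $\Omega=N$.

From now on $\min(a,b)<2/3$, so that $|a^2-b^2|\ge5/9$.

### 4.2. The remaining ratios on $\mathbb R^3$

We need a Strichartz estimate that is uniform up to $a=0$ and $b=0$. The proof follows the approach of [11].

**Lemma 8.** *If $\widehat g$ is supported in $\{|\xi|\le R\}$ and $J$ is an interval of length at most $1$, then*
$$
\|e^{\pm it\Lambda\omega(D)}g\|_{L^2(J;L^\infty)}\lesssim R^{3/2}\Lambda^{-1/6}\|g\|.
$$

*Proof.* We claim that
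$$
k(t,x)=\int_{|\xi|\le1}e^{ix\cdot\xi+it\omega(\xi)}d\xi\quad\text{satisfies}\quad |k(t,x)|\lesssim|t|^{-1/3}.
$$
By a horizontal rotation, assume $x_2=0$. The region $\min(|\xi_2|,|\xi_3|)\le\rho$ contributes $O(\rho)$. Outside it,
$$
|\partial_{\xi_2}\omega|=\frac{|a^2-b^2|\,|\xi_2|\,\xi_3^2}{\omega|\xi|^4}\gtrsim\rho\,\xi_3^2 .
$$
The function $(\partial_{\xi_2}\omega)^2$ is rational of bounded degree in $\xi_2$. Hence $\partial_{\xi_2}\omega$ has boundedly many intervals of monotonicity.

Van der Corput's first derivative test bounds the $\xi_2$ integral by $C/(|t|\rho\xi_3^2)$. Thus $|k|\lesssim\rho+1/(|t|\rho^2)$. Taking $\rho=|t|^{-1/3}$ proves the claim.

By homogeneity, the kernel of the associated $TT^*$ operator is $O(R^3\Lambda^{-1/3}|t-t'|^{-1/3})$. By Young's inequality, this operator maps $L^2(J;L^1)$ to $L^2(J;L^\infty)$ with norm $O(R^3\Lambda^{-1/3})$. ∎

Duhamel's formula, Lemma 8 and (8) give
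$$
\int\|\nabla W\|_{L^\infty}dt\lesssim\Lambda^{-1/6}K^{17/2}.
$$
Require $\Lambda\ge K^{57}$. Then all terms of $\mathcal T(G+W)$ containing $W$ contribute $O(\Lambda^{-1/6}K^{19/2})=O(1)$.

It remains to estimate $\mathcal T(G)$. For almost every $\xi$, the vector $\widehat G(\xi)$ is parallel to $e(\xi)$. In particular $G_3=0$, and
$$
|\mathcal T(G)|\lesssim\int|\nabla G_h||\nabla_hG||\nabla G|\,dx. \tag{12}
$$

*If $b>C_1^{-9/2}M^{-3/2}$,* take $K=C_1b^{-4}M^3\le C_1^{19}M^9$. By (4), $\|\nabla_hG\|\le b^{-1}\|q\|$. Lemma 6, (9) and (12) give a contribution
$$
O(b^{-1}M^{3/4}K^{3/4})=O(C_1^{-1/4}K).
$$

*If $b\le C_1^{-9/2}M^{-3/2}$,* take $K=C_1M$. Now $a=1$, so
$$
|\xi_3||\widehat G_h|=\frac{b|\xi_3||\xi_h|}{|e(\xi)|}|\widehat G|\le b|\xi||\widehat G| .
$$
The Sobolev inequality, rescaled in $x_3$, reads $\|g\|_{L^6}\lesssim\|\nabla_hg\|^{2/3}\|\partial_3g\|^{1/3}$. It gives $\|\nabla G_h\|_{L^6}\lesssim b^{1/3}Z$. By (12),
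$$
\int|\mathcal T(G)|\,dt\lesssim b^{1/3}\int Y^{3/2}Z^{3/2}dt\le b^{1/3}K^{3/2}\le M .
$$

In both cases (10) holds. This proves Proposition 4 on $\mathbb R^3$, with $p=9\cdot57=513$.

## 5. The remaining ratios on a box

Let $\Gamma=\prod_i(2\pi/\ell_i)\mathbb Z$. By increasing $C_1$, we may assume that $R$ exceeds any given constant depending on the box. Such constants can then be absorbed into powers of $R$. All exponents written $O(1)$ are absolute.

### 5.1. Counting near resonances

We use the following theorem of Bombieri and Pila [4]. An absolutely irreducible plane curve of degree $d\ge2$ has $O_{d,\epsilon}(\lambda^{1/d+\epsilon})$ integer points in a square of side $\lambda\ge1$, uniformly in its coefficients. Step 3 below uses their determinant idea.

**Lemma 9.** *There is an absolute integer $n_0\ge3$ such that the following holds for large $R$ and $\delta=R^{-n_0}$. Let $\omega$ correspond to any pair $(a,b)$ with $\max(a,b)=1$ and $\min(a,b)\le2/3$. Let*
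$$
k\in\Gamma,\quad |k|\le R,\qquad R^{-2}\le\tau\le2,\qquad 0<\lambda\le R .
$$
*Then there are only $O(\lambda^{5/3})$ points $m\in\Gamma$ with $|m|\le\lambda$ such that, with $n=m+k$,*
$$
m,n\ne0,\qquad(m_3,n_3)\ne(0,0),\qquad|\tau\pm\omega(m)\pm\omega(n)|\le2\delta\ \text{ for some choice of signs}.
$$

*Proof.* We may assume $\lambda\gtrsim1$, since otherwise there are no points. Fix $m_3$, and let $S$ be the set of admissible $m_h$. It suffices to prove $\#S\lesssim\lambda^{2/3}$.

Put
$$
X=|m|^2,\quad X'=|n|^2,\quad A=(a^2-b^2)m_3^2,\quad A'=(a^2-b^2)n_3^2,\quad \gamma=\tau^4-4b^2\tau^2 .
$$
Then $\omega(m)^2=b^2+A/X$ and $\omega(n)^2=b^2+A'/X'$. Consequently
$$
\begin{aligned}
P&:=(XX')^2\prod_{\pm,\pm}\big(\tau\pm\omega(m)\pm\omega(n)\big)\\
&=(AX'-A'X)^2-2\tau^2XX'(AX'+A'X)+\gamma(XX')^2
\end{aligned}
$$
is a real polynomial of degree at most $8$ in $m_h$. On $S$ we have $|P|\lesssim R^8\delta$.

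*Step 1: $P$ is not too small on any line.* Restrict $P$ to a line $m_h=y+ty'$, with $|y|\le R$ and $|y'|=1$. Let $\epsilon$ be the largest modulus of a coefficient of the resulting polynomial in $t$. We claim that $\epsilon\ge R^{-n_1}$ for an absolute constant $n_1$.

Assume $\epsilon\le1$, and write $x\approx0$ when $|x|\le R^{O(1)}\epsilon^{1/2}$. Assume also $m_3\ne0$; otherwise exchange the roles of $(A,X)$ and $(A',X')$. Then $|A|\gtrsim1$.

On the line, $X$ and $X'$ are real monic quadratics with coefficients $O(R^2)$. The polynomial $X$ has a complex root $z$ with $|z|\lesssim R$ and $|\operatorname{Im}z|\ge|m_3|\gtrsim1$. Since $P(z)=A^2X'(z)^2$, we get $(X'-X)(z)\approx0$.

The polynomial $X'-X$ is real and affine. Taking imaginary and then real parts shows that both its coefficients are $\approx0$. Replacing $X'$ by $X$ in $P$, we find that all coefficients of
$$
(A-A')^2X^2-2\tau^2(A+A')X^3+\gamma X^4
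$$
are $\approx0$.

The coefficient of $t^8$ gives $\gamma\approx0$. The coefficient of $t^6$ then gives $\tau^2(A+A')\approx0$. But $AA'\ge0$, so $\tau^2|A+A'|\gtrsim R^{-4}$. This proves the claim.

*Step 2: no nine points of $S$ are collinear.* Distinct points of $S$ are separated by a distance $\gtrsim1$. If nine lay on a line, Lagrange interpolation would give $\epsilon\le R^{O(1)}\delta$ for that line. This contradicts Step 1 when $n_0$ is large.

*Step 3: $S$ lies on an algebraic curve.* Write $m_h=(2\pi j_1/\ell_1,2\pi j_2/\ell_2)$ with $j\in\mathbb Z^2$, and expand $P=\sum_{|\alpha|\le8}c_\alpha j^\alpha$. Step 1, applied to a coordinate axis, gives an index $\alpha_*$ with $|c_{\alpha_*}|\gtrsim R^{-n_1}$.

Consider the integer matrix $(j^\alpha)$, which has one row for each point of $S$ and $45$ columns. In any $45\times45$ minor, column operations replace the column $\alpha_*$ by the values of $P/c_{\alpha_*}$. The minor therefore has modulus at most $R^{O(1)}\delta$. For large $n_0$ this is less than $1$, so the minor vanishes.

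The matrix thus has rank less than $45$. Hence a nonzero polynomial $Q\in\mathbb Z[j_1,j_2]$ of degree at most $8$ vanishes on $S$.

*Step 4: counting.* Factor $Q$ over $\mathbb Q$.

* A linear factor accounts for at most eight points, by Step 2.
* An irreducible factor that is not absolutely irreducible has $O(1)$ rational zeros. Indeed these zeros lie on two distinct conjugate components, and Bézout's theorem applies.
* Every other factor accounts for $O(\lambda^{2/3})$ points, by the Bombieri–Pila theorem. ∎

### 5.2. Sparse sets and three-wave interactions

Fix $\delta=R^{-n_0}$. Call a triad *near-resonant* if $|\phi|<\delta$. Put
$$
n_2=3n_0+13,\qquad \beta=(C_1M^7)^{-n_2},
$$
and require $\Lambda\ge K^{n_2}$. We distinguish three cases.

| Case | Reference pair | $K$ |
|---|---|---|
| $\beta<\min(a,b)<2/3$ | $(a,b)$ | $C_1\beta^{-4}M^7$ |
| $a\le\beta,\ b=1$ | $(0,1)$ | $C_1M^7$ |
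| $a=1,\ b\le\beta$ | $(1,0)$ | $C_1M^7$ |

In every case
$$
\eta\le2K^{-n_2}=2\delta K^{-13}. \tag{13}
$$
By Lemma 7, triads that are not near-resonant contribute $O(1)$.

In every case, waves satisfy $\omega\ge R^{-2}>\delta$. Indeed $\omega\ge\beta\ge K^{-1}$ in the first case, and nonzero values of $\omega$ are $\gtrsim R^{-1}$ in the other two. In particular, a triad with exactly one wave is never near-resonant.

Call a set of triads *sparse* if, for each value $\xi$ of one designated frequency, a second frequency ranges over a set $S_\xi$ with $\#S_\xi\lesssim|\xi|^{5/3}$. Put $g(\xi)=|\xi||\widehat U(\xi)|$. By Cauchy–Schwarz,
$$
\sum_\xi\sum_{\xi'\in S_\xi}g(\xi)g(\xi')g(-\xi-\xi')\le\Big(\sum_\xi g(\xi)^2\,\#S_\xi\Big)^{1/2}\|g\|_{\ell^2}^2\lesssim Y^{13/6}Z^{5/6}.
$$
A sparse set therefore contributes at most a constant times
$$
K^{1/2}\int Y^{7/6}Z^{5/6}dt\le M^{7/12}K^{11/12}\le C_1^{-1/12}K. \tag{14}
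$$
This is where the exponent $5/3<2$ is needed. Counting bounds of this kind, for exact resonances, are used in [1, 18].

Now consider a near-resonant triad of three waves. Let $k$ be a frequency of largest modulus, and call the other two $m$ and $-n=-m-k$.

If $m_3=n_3=0$, the three values of $\omega$ coincide. Then $|\phi|\ge R^{-2}$, which is impossible. So Lemma 9 applies with $\tau=\omega(k)$ and $\lambda=|k|$.

These triads thus form a bounded number of sparse sets. In all three cases,
$$
\Big|\int\mathcal T(W)\,dt\Big|\lesssim C_1^{-1/12}K. \tag{15}
$$
It remains to treat the terms containing $G$.

### 5.3. The case $\min(a,b)>\beta$

By (4) and Lemma 6, $\|\nabla G\|\lesssim\beta^{-1}M^{1/2}$. By (9), the terms containing $G$ contribute
$$
O(\beta^{-1}M^{3/4}K^{3/4})=O(C_1^{-1/4}K).
$$
Together with (15), this gives (10).

### 5.4. Dominant stratification: $a\le\beta$

Here $\omega=|\xi_h|/|\xi|$. If $\xi_h\ne0$, then $\widehat G$ is parallel to $(-\xi_2,\xi_1,0,0)$. If $\xi_h=0$, incompressibility gives $\widehat G_3=0$. Thus $G_3=0$, and
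$$
\|\nabla_hG\|=\|\partial_1v_2^<-\partial_2v_1^<\|\le\|q\|+aY\lesssim M^{1/2}.
$$
Estimate (12) still holds. By (9), $\mathcal T(G)$ contributes $O(M^{3/4}K^{3/4})$.

Triads with one wave are not near-resonant. Consider a near-resonant triad with two waves, at frequencies $\xi,\xi'$ with $|\xi'|\le|\xi|$. It satisfies $|\omega(\xi)-\omega(\xi')|<\delta$.

* Suppose $\xi_3'\ne0$. Apply Lemma 9 with $k=0$, $m=n=\xi'$, $\tau=2\omega(\xi)$ and $\lambda=|\xi|$. These triads form a bounded number of sparse sets, so (14) applies.
* Suppose $\xi_3'=0$. Then $\omega(\xi')=1$, so $\xi_3^2=|\xi|^2(1-\omega(\xi)^2)\le2R^2\delta$. For large $R$ this forces $\xi_3=0$. The frequency $\xi''$ of $G$ is then horizontal, and $|\xi''||\widehat G(\xi'')|=|\xi_h''||\widehat G(\xi'')|$. Replace all Fourier coefficients by their moduli and apply the Hölder and Sobolev inequalities as in (9). The contribution is $O(M^{1/4}K^{3/4}\sup_I\|\nabla_hG\|)=O(M^{3/4}K^{3/4})$.

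Since $K=C_1M^7$, these bounds and (15) give (10).

### 5.5. Dominant rotation: $b\le\beta$

Here $\omega=|\xi_3|/|\xi|$. Let $\bar U$ be the vertical average of $U$, and put $\tilde U=U-\bar U$. Then
$$
G=(\bar v^<,\theta^<),\qquad W=(\tilde v^<,0).
$$
We first show that
$$
\sup_I\|\nabla\bar U\|\lesssim M. \tag{16}
$$

Let $V$ be either $(\bar v_h,0,0)$ or $\bar U$. Both are divergence free and satisfy $\langle\mathcal AU,\Delta V\rangle=0$. Testing (1) with $-\Delta V$ gives
$$
\tfrac12\tfrac d{dt}\|\nabla V\|^2+\|\Delta V\|^2\le\langle\bar U\cdot\nabla\bar U,\Delta V\rangle+\langle\tilde U\cdot\nabla\tilde U,\Delta V\rangle+\|f\|\|\Delta V\|. \tag{17}
$$
We claim that the second term on the right has time integral $O(1)$. This is a quantitative form of a cancellation due to Babin, Mahalov and Nicolaenko; see [1] and [18, §3]. By Lemma 5, we may replace $U$ by $U^<$ in this term.

*The temperature part.* Its triads contain exactly one wave, and its symbol is $O(R|\xi^1||\xi^2||\xi^3|)$. By Lemma 7 and (13), it contributes $O(R\delta^{-1}\eta K^{10})=O(1)$.

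*The velocity part.* Let $u$ be the velocity component of $V^<$. Put $w=\tilde v^<$, $\zeta=\operatorname{curl}w$ and $\chi=\partial_3^{-1}\zeta$. The operator $\partial_3^{-1}$ is bounded on fields with zero vertical average.

Along the linear flow generated by $-\mathbb P\mathcal A'$, we have
$$
\partial_tu=0,\qquad \partial_t\zeta=\Lambda\partial_3w,\qquad \partial_t\chi=\Lambda w .
$$
Hence, along this flow,
$$
\partial_t(\zeta\times\chi)=\Lambda\,\partial_3(w\times\chi)+2\Lambda\,\zeta\times w .
$$
Recall that $w\cdot\nabla w=\zeta\times w+\nabla|w|^2/2$, and that $u$ is divergence free and independent of $x_3$. For the actual solution, (11) and Bernstein's inequality therefore give
$$
\frac d{dt}\langle\zeta\times\chi,\Delta u\rangle=2\Lambda\langle w\cdot\nabla w,\Delta u\rangle+O\big(R^{5/2}K\|\nabla H'\|\big).
$$
Also $|\langle\zeta\times\chi,\Delta u\rangle|\lesssim R^{5/2}K^{3/2}$. So the velocity part contributes $O(\eta K^{25/2})=O(1)$. This proves the claim.

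Take first $V=(\bar v_h,0,0)$ in (17). The first term on the right vanishes, by the two-dimensional enstrophy identity. Hence $\sup_I\|\nabla\bar v_h\|^2\lesssim M$.

Next take $V=\bar U$. Integration by parts and Ladyzhenskaya's two-dimensional inequality give
$$
|\langle\bar U\cdot\nabla\bar U,\Delta\bar U\rangle|\lesssim\|\nabla\bar v_h\|\,\|\nabla\bar U\|_{L^4}^2\lesssim M^{1/2}Y\|\Delta\bar U\| .
$$
Young's inequality and $\int Y^2\le M$ now prove (16).

Finally, put $\Theta=(0,\theta^<)$. The quantity $\mathcal T(U^<)$ is the sum of the following terms.

* The term $\mathcal T(W)$, which is bounded by (15).
* The term $\mathcal T(W,\Theta,\Theta)$. Its triads contain exactly one wave, so it contributes $O(1)$.
* Terms containing $\nabla\bar v^<$. By (9) and (16), they contribute $O(M^{5/4}K^{3/4})=O(C_1^{-1/4}K)$.

Thus (10) holds in this case too. In every case, $K$ and the required lower bound on $\Lambda$ are at most a constant times an absolute power of $M$. This completes the proof of Proposition 4, and hence of Theorems 1 and 2. ∎

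## 6. Proof of Theorem 3

In this section $\Pi_s$, $q$ and $r$ correspond to $a=b=1$, and $G,W$ denote the solution of (3). Put $\mathcal JU=(-v_2,v_1,\theta,-v_3)$ and $\mathcal L=L+(N-\Omega)\mathcal R$. Equation (1) becomes
$$
\partial_tU+N\mathbb P\mathcal JU=\mathbb P(\mathcal LU-U\cdot\nabla U),\qquad \mathbb P\mathcal J\Pi_s=is\Pi_s. \tag{18}
$$
For $\nu,\kappa\ge0$, the standard energy method gives a local $H^8$ solution. It persists as long as its $H^3$ norm stays bounded.

**The limit system is global.** The same method gives a local solution $G\in H^8$. A field in the range of $\Pi_0$ is stationary for the linear flow, so (6) gives $r[G]=0$. By (5), $q=q[G]$ solves the quasi-geostrophic equation
$$
\partial_tq+G\cdot\nabla q=(\nu\Delta_h+\kappa\partial_3^2)q,\qquad G=(-\partial_2,\partial_1,0,-\partial_3)\Delta^{-1}q .
$$
The $L^2$ and $L^\infty$ norms of $q$ do not increase. The Beale–Kato–Majda inequality for singular integrals then gives
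$$
\|\nabla G\|_{L^\infty}\le C(U_0)\log(2+\|G\|_{H^8}).
$$
Together with $\frac d{dt}\|G\|_{H^8}\lesssim\|\nabla G\|_{L^\infty}\|G\|_{H^8}$, this shows that $G$ is global.

The equation for $W$ is linear, and $\frac d{dt}\|W\|_{H^7}\lesssim\|G\|_{H^8}\|W\|_{H^7}$. Frequency truncation therefore gives a global solution in $H^7$.

**An approximate solution.** Let $V=G+e^{-iNt}W+e^{iNt}W^*$, where $*$ denotes complex conjugation. Then $W^*$ lies in the range of $\Pi_-$. Expand
$$
\mathcal LV-V\cdot\nabla V=\sum_{|j|\le2}e^{-ijNt}Q_j .
$$
On $[0,T]$, the $Q_j$ are bounded in $H^5$ and the $\partial_tQ_j$ are bounded in $H^3$, uniformly for $|N-\Omega|\le d$. By (3), $\partial_tW=\Pi_+Q_1$ and $\partial_tW^*=\Pi_-Q_{-1}$.

We claim that also $\partial_tG=\Pi_0Q_0$. First, $\Pi_0\mathcal RG=0$, because $\mathcal Re(\xi)\cdot e(\xi)=0$.

Second, at a fixed time, $V_\tau=e^{-i\tau}W+e^{i\tau}W^*$ solves $\partial_\tau V_\tau=-\mathbb P\mathcal JV_\tau$ and has $q[V_\tau]=0$. By (5) and (6), $q[V_\tau\cdot\nabla V_\tau]$ is the $\tau$-derivative of a periodic function. Averaging in $\tau$ and using (4) gives
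$$
\Pi_0(W\cdot\nabla W^*+W^*\cdot\nabla W)=0 .
$$
This proves the claim.

The remaining terms are removed by the real-valued corrector
$$
V^1=\sum_{s\in\{0,\pm1\}}\ \sum_{|j|\le2,\ j\ne s}\frac{e^{-ijNt}}{iN(s-j)}\,\Pi_sQ_j ,
$$
which is $O(1/N)$ in $H^5$. Indeed,
$$
(\partial_t+N\mathbb P\mathcal J)(V+V^1)=\mathbb P(\mathcal LV-V\cdot\nabla V)+O_{H^3}(1/N).
$$
Hence $V+V^1$ is bounded in $H^5$ and solves (18) with an error $O(1/N)$ in $H^3$.

**Stability.** Let $E=U-V-V^1$. Then $\|E(0)\|_{H^3}\le C/N$. The matrices $\mathcal J$ and $\mathcal R$ are skew-symmetric and $L$ is nonpositive. The $H^3$ energy estimate therefore gives
$$
\frac d{dt}\|E\|_{H^3}\le C\big(1+\|E\|_{H^3}\big)\|E\|_{H^3}+\frac CN .
$$
For large $N$, a continuity argument shows that $U$ exists on $[0,T]$ and that $\|E\|_{H^3}\le C/N$ there. ∎
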